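# A short proof of the classification of knots with curvature-torsion 6π

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams, George, Hudson, Morrison, Starkston, Taylor and Turanova determined the knots whose curvature-torsion invariant equals $6\pi$. We give a short, self-contained proof that counts zeros with Rolle's theorem and Crofton's formula. It uses no Seifert circles and assumes no earlier result about the curvature-torsion invariant.

## 1. Introduction

A *conformation* of a knot $K$ is a smooth embedding $\gamma=(x,y,z):\mathbb R/2\pi\mathbb Z\to\mathbb R^3$ of type $K$. Conformations can be rotated, so we always take the *projection* to be $(x,y)$. Vectors in the $xy$-plane are called *horizontal*.

For a unit vector $w$, let $\mu(\gamma,w)$ be the number of local maxima of the height function $w\cdot\gamma$. A maximum attained along an interval counts once. We use five invariants, as in [1].

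* The *bridge index* is $b=\min_\gamma\min_w\mu(\gamma,w)$.
* The *projective superbridge index* is $psb=\min_\gamma\max_{w\text{ horizontal}}\mu(\gamma,w)$. Here the projection may be singular.
* Call $\gamma$ an *$n$-spiral* if its projection is an immersion whose curvature does not change sign and whose tangent makes $n$ full turns. Then $\mu(\gamma,w)=n$ for all horizontal $w$. The *spiral index* $sp$ is the least such $n$.
* The *braid index* is denoted $\beta$.
* Milnor's *curvature-torsion invariant* [6] is $(\kappa+\tau)[K]=\inf_\gamma\int_\gamma(\kappa+|\tau|)\,ds$, taken over conformations with nowhere vanishing curvature. We put $m=(\kappa+\tau)[K]/2\pi$.

The definitions give $b\le psb\le sp$. Also $sp\le\beta$, because a closed $n$-braid pushed radially close to a round cylinder is an $n$-spiral.

**Theorem** ([1, Theorem 4.2 and Propositions 4.5, 4.6]). *Every knot $K$ satisfies*
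$$2\pi\, psb[K]\le(\kappa+\tau)[K]\le 2\pi\, sp[K].$$
*Moreover, the following are equivalent:*

(a) $(\kappa+\tau)[K]=6\pi$;

(b) $psb[K]=3$;

(c) *$K$ is a 2-bridge knot that is not a closed 2-braid, or $sp[K]=3$.*

### Previous work

The theorem answers a question of Honma and Saeki [5]. To my knowledge, the proof in [1] is the only one in the literature. It imports:

* Honma and Saeki's formula for $m$ as a minimum over projections, with the existence of a minimizing projection without cusps;
* their inequality $m\le 2b-1$ and their evaluation of $m$ on 2-bridge knots;
* Milnor's evaluation of $m$ on closed 2-braids;
* Yamada's theorem [9] that $\beta$ is the least number of Seifert circles in a diagram.

The way $\mu(\gamma,w)$ varies with $w$ was studied further in [2].

### What is new

The contribution is the proof. It assumes none of the results just listed, and it replaces the three main arguments of [1] as follows.

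| Step | In [1] | Here |
|---|---|---|
| $psb\le m$ | The Honma–Saeki minimizer, then a local analysis of the directions where extrema appear and disappear | One average and Rolle's theorem (Lemma 1) |
| $psb=b\Rightarrow sp=b$ | The same local analysis, stated for immersed projections | One convolution, valid for singular projections too (Lemmas 2, 3) |
| $psb=2\Rightarrow\beta=2$ | A curvature formula for Seifert circles, Yamada's theorem, and a case analysis of diagrams | Rolle's theorem shows that a point found by Fáry gives a braid axis (Lemma 4) |

Lemmas 5 and 6 give direct proofs of the two upper bounds for $m$ that we need. Their statements follow from the results of [5] quoted in [1].

Several tools are classical. The use of integral geometry and affine flattening for this invariant goes back to Milnor [6]. Lemma 2 is due to Pólya and Schoenberg [8], and we include a proof in the manner of the Descartes–Sylvester rule of signs. The checkerboard argument in Lemma 4 is Fáry's [4]; see also [7].

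Beyond basic facts about curves and knot diagrams, we quote only Crofton's formula on the sphere and the 4-plat normal form of a 2-bridge knot.

## 2. The lower bound

Let $Z(f)$ be the number of distinct zeros of a periodic function $f$ in one period. Put
$$W=x'y''-x''y'.$$
This is the third coordinate of $\gamma'\times\gamma''$. It has the sign of the curvature of the projection.

Crofton's formula says that the length of a $C^1$ path on the unit sphere is $\pi$ times the mean number of times it meets a random great circle. The integrals $\int\kappa\,ds$ and $\int|\tau|\,ds$ are the lengths of the paths traced by the unit tangent and the unit binormal. So if $\gamma$ has nowhere vanishing curvature, then
$$\frac1\pi\int_\gamma(\kappa+|\tau|)\,ds=\mathbb E\Big[Z(w\cdot\gamma')+Z\big(v\cdot(\gamma'\times\gamma'')\big)\Big],\tag{1}$$
where $w$ and $v$ are each uniformly distributed on the unit sphere. They need not be independent.

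**Lemma 1.** $psb\le m$.

*Proof.* Let $\gamma$ have nowhere vanishing curvature, and take $(w,v)$ in (1) to be a random orthonormal pair. Almost surely $v$ is parallel to no tangent of $\gamma$. Choose such a pair for which the sum in (1) is at most its mean, and rotate so that $w=e_1$ and $v=e_3$. The projection is then an immersion, and
$$Z(x')+Z(W)\le\frac1\pi\int_\gamma(\kappa+|\tau|)\,ds.$$

It suffices to show that every horizontal height function has at most $Z(x')+Z(W)$ critical points. This is clear for $\pm x$. For any other, the critical points are the zeros of $y'-\lambda x'$ for some $\lambda\in\mathbb R$. At these zeros $x'\ne0$, because the projection is an immersion.

Any $k$ such zeros cut the circle into $k$ open arcs. If $x'$ has no zero in one of these arcs, then the slope $y'/x'$ is smooth on it and equals $\lambda$ at both ends. By Rolle's theorem its derivative $W/x'^2$ vanishes in the arc. So each arc contains a zero of $x'$ or of $W$, and $k\le Z(x')+Z(W)$. ∎

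Lemma 1 and the round circle show that all five invariants of the unknot equal $1$, so the theorem holds for it. **From now on $K$ is nontrivial.** Thus $b\ge2$, and no height function of a conformation is constant.

## 3. Spirals and braids

For a continuous $2\pi$-periodic function $f$, the de la Vallée Poussin mean is
$$f_N(t)=c_N\int_0^{2\pi}\cos^{2N}\!\Big(\frac{t-u}2\Big)f(u)\,du,$$
where $c_N$ gives the kernel integral $1$. The kernel is nonnegative and concentrates at $0$, so $f_N\to f$ uniformly. For smooth $f$ we have $(f_N)'=(f')_N$.

**Lemma 2** (Pólya–Schoenberg). *If $f\not\equiv0$ changes sign $2k$ times per period and $N\ge k$, then $f_N$ has at most $2k$ zeros per period, counted with multiplicity.*

*Proof.* Put $e(u)=(\cos\frac u2,\sin\frac u2)$ and consider the homogeneous polynomial
$$F(p)=\int_0^{2\pi}\big(p\cdot e(u)\big)^{2N}f(u)\,du,\qquad p\in\mathbb R^2.$$
Since $f_N(t)=c_NF(e(t))$, we must count the roots of $F$ on the real projective line, with multiplicity.

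Passing from a homogeneous polynomial $G(X,Y)$ to a nonzero directional derivative loses at most one such root. Indeed, choose coordinates in which the derivative is $\partial_XG$. The multiplicity of the root $Y=0$ does not decrease, and Rolle's theorem for $G(X,1)$ handles the other roots.

Let $u_1,\dots,u_{2k}$ cut the circle into arcs on which alternately $f\ge0$ and $f\le0$. Differentiate $F$ once in each of the directions $e(u_j+\pi)$. The result is a positive multiple of
$$\int_0^{2\pi}\big(p\cdot e(u)\big)^{2N-2k}\,f(u)\prod_{j=1}^{2k}\sin\frac{u-u_j}2\;du .$$
For $p\ne0$ the integrand does not change sign and is not identically zero. So no root remains after $2k$ differentiations, and $F$ has at most $2k$ roots. ∎

Call an $n$-spiral *strict* if $W$ has no zeros. This condition is open in the $C^2$ topology. Every horizontal height function of a strict $n$-spiral has exactly $2n$ critical points, all nondegenerate.

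**Lemma 3.** *If $psb=b=n$, or if $sp=n$, then $K$ has a conformation that is a strict $n$-spiral. In particular, $psb=b$ implies $sp=b$.*

*Proof.* Let $\gamma$ realize $psb$ in the first case and $sp$ in the second. For large $N$, the curve $\gamma_N=(x_N,y_N,z_N)$ is $C^1$-close to $\gamma$, so it is a conformation of $K$. For every horizontal unit vector $w$ we have $\mu(\gamma,w)\le n$. By Lemma 2, $w\cdot\gamma_N'$ therefore has at most $2n$ zeros counted with multiplicity.

It also has at least $2n$ distinct zeros. In the first case this holds because $b=n$. In the second it holds because the tangent of the projection of $\gamma_N$ still makes $n$ net turns. Hence $w\cdot\gamma_N'$ has exactly $2n$ zeros, all simple.

Thus no horizontal unit vector is orthogonal to both $\gamma_N'(t)$ and $\gamma_N''(t)$ for any $t$. This says precisely that the function $W$ of $\gamma_N$ has no zeros. So $\gamma_N$ is a strict $n$-spiral. ∎

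**Lemma 4.** *If $psb\le2$, then $\beta\le2$.*

*Proof.* Here $b=psb=2$, so Lemma 3 gives a strict 2-spiral. After a small perturbation, its projection is a regular knot diagram. Colour the regions like a checkerboard, with the unbounded region white.

Some bounded region is white. Otherwise, if there are $k$ crossings, then $k+1$ of the $k+2$ regions are black. The black checkerboard surface then consists of $k+1$ discs and $k$ bands. It is connected, has boundary $K$ and has Euler characteristic $1$. So it is a disc, contrary to $K$ being nontrivial.

Pick a point $o$ in a bounded white region. Every ray from $o$ meets the projection for at least two parameter values, because one cannot pass between distinct white regions through a single point that is not a crossing.

A line through $o$ is a level set of a horizontal height function, and it meets the projection for at least four parameter values. By Rolle's theorem, that function has a critical point strictly between each two cyclically consecutive such values. It has only four critical points. So there are exactly four such values, and none is critical.

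Therefore every ray from $o$ meets the projection exactly twice, transversally. The knot is a closed 2-braid about the vertical line through $o$. ∎

## 4. The upper bounds

**Lemma 5.** *Suppose that, for some conformation, $x'$ has $p$ zeros and $W$ has $q$ zeros, all simple. Then $m\le(p+q)/2$.*

*Proof.* The curvature of $\gamma$ can vanish only at zeros of $W$. At these points $(x',y')\ne0$, because $W'=x'y'''-x'''y'\ne0$. So a small change of $z''$ at these finitely many points makes the curvature nonzero everywhere. This property and the hypotheses are open in the $C^3$ topology. We may therefore also assume that $x,y,z$ are trigonometric polynomials.

Write $\gamma'\times\gamma''=(U,V,W)$. For the conformation $(x,\varepsilon y,\varepsilon^2z)$ with $\varepsilon>0$, the right side of (1) is
$$\mathbb E\Big[Z(w_1x'+\varepsilon w_2y'+\varepsilon^2w_3z')+Z(v_3W+\varepsilon v_2V+\varepsilon^2v_1U)\Big].$$
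If $w_1v_3\neq0$, the sum equals $p+q$ for all small $\varepsilon$, since the zeros of $x'$ and $W$ are simple. The sum is almost surely bounded by a constant depending only on the degrees of $x,y,z$. By dominated convergence, its mean tends to $p+q$ as $\varepsilon\to0$. ∎

**Lemma 6.** *If $b=2$, then $m\le3$.*

*Proof.* We tie the knot along a short arc of a round circle.

A 2-bridge knot has a 4-plat diagram in which one outer strand has no crossings [3, Chapter 12]. Draw the strands in the $x$-direction and delete that strand together with its two caps. We may take the remaining arc $\ell=(x,y,z)$ to run through the slab $|x|\le1$ from $(-1,0,0)$ to $(1,0,0)$, following the $x$-axis near its ends. Its projection is an immersion, and $x'$ has exactly two zeros, both simple.

Let $g(x)=-\sqrt{4-x^2}$, so that $g''>0$. In the horizontal circle of radius $2$ about the origin, replace the arc $\{(x,g(x),0):|x|\le1\}$ by the bent copy
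$$(x,\ g(x)+\varepsilon^3y,\ z)$$
of $\ell$. For small $\varepsilon>0$ this gives a conformation of $K$, with the rest of the circle serving as the deleted strand. Its first coordinate has four critical points, all nondegenerate.

On the circular part, $W\neq0$. On the new arc,
$$W=g''(x)\,x'^3+\varepsilon^3W_\ell,\qquad\text{where } W_\ell=x'y''-x''y'.$$
At the two zeros of $x'$ we have $W_\ell=-x''y'\ne0$. Fix disjoint closed intervals around them on which $x''$ and $W_\ell$ do not vanish. For small $\varepsilon$, $W$ has no zeros outside these intervals. On each of them $h=(W_\ell/g''(x))^{1/3}$ is smooth and nonzero, and
$$W=g''(x)\,\big(x'^2-\varepsilon x'h+\varepsilon^2h^2\big)\,(x'+\varepsilon h).$$
The first two factors are positive. For small $\varepsilon$ the last has exactly one zero in each interval, and it is simple. So Lemma 5 applies with $p=4$ and $q=2$. ∎

## 5. Proof of the theorem

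Lemma 3 gives a strict spiral with $sp$ turns. Lemma 5, with $p=2\,sp$ and $q=0$, then gives $m\le sp$. Together with Lemma 1 this yields
$$b\le psb\le m\le sp\le\beta,$$
which contains the stated inequalities. Lemma 4 says that
$$\beta\ge3\ \Longrightarrow\ psb\ge3.\tag{2}$$

**(a) ⇒ (b).** If $m=3$, then $\beta\ge3$. By (2), $3\le psb\le m=3$.

**(b) ⇒ (c).** If $psb=3$, then $\beta\ge3$ and $b$ is $2$ or $3$. If $b=2$, then $K$ is a 2-bridge knot that is not a closed 2-braid. If $b=3$, then $sp=3$ by Lemma 3.

**(c) ⇒ (a).** In both cases $\beta\ge3$, so $m\ge psb\ge3$ by (2). Also $m\le3$, by Lemma 6 in the first case and by $m\le sp$ in the second. Hence $(\kappa+\tau)[K]=6\pi$. ∎
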